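# A short proof of the $L^p$ gradient bound for the local fractional maximal function, valid on every open set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos, Saari and Weigt proved that the local fractional maximal function of an $L^p$ function has a weak gradient in $L^p$, under any one of four hypotheses on the domain and the exponents. We give a single short proof of all four cases. It uses one change of variables, which is at most two-to-one, and Hölder's inequality. At the critical order $\alpha=1$ it works for every proper open subset of $\mathbb R^n$ and every $p>1$, which answers a question of those authors.

## 1. Introduction

Let $n\ge2$, let $\Omega\subsetneq\mathbb R^n$ be open, and put $\delta(x)=\operatorname{dist}(x,\Omega^c)$. For $\alpha\ge1$, the local fractional maximal function is

$$M_\alpha^\Omega f(x)=\sup_{0<r<\delta(x)}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|f(y)|\,dy,\qquad x\in\Omega .$$

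### Previous results

On $\mathbb R^n$, Kinnunen and Saksman [KS] proved the pointwise bound $|\nabla M_\alpha f|\le CM_{\alpha-1}f$. Heikkinen, Kinnunen, Korvenpää and Tuominen [HKKT] showed that this fails on domains, but holds after a spherical maximal function is added to the right side. This gave them $L^p\to L^q$ gradient bounds for $p>n/(n-1)$. To my knowledge, the following is the best previous $L^p\to L^p$ result, and its original proof is the only one in the literature.

**Theorem A** (Ramos, Saari and Weigt [RSW, Theorem 1.1]). *Let $p>1$ and $f\in L^p(\Omega)$. Then $M^\Omega_\alpha f$ is weakly differentiable and $\|\nabla M_\alpha^\Omega f\|_{L^p(\Omega)}\le C\|f\|_{L^p(\Omega)}$ in each of the following cases:*

1. *$\alpha>1$ and $\Omega$ is bounded;*
2. *$\alpha=1$ and $\Omega^c$ is convex;*
3. *$\alpha=1$, and $\Omega$ is bounded and satisfies a uniform curvature bound;*
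4. *$\alpha=1$ and $p>1+1/n$.*

They ask [RSW, §8.1] whether the bound for $\alpha=1$ holds for all $\Omega$ and all $p>1$.

### What is new

We prove the following stronger statement by a simpler argument. Throughout, $1/p+1/p'=1$, and $C_n,c_n$ denote positive constants that depend only on $n$.

**Theorem.** *Let $\Omega\subsetneq\mathbb R^n$ be any open set, $\alpha\ge1$, $1<p\le\infty$ and $f\in L^p(\Omega)$. Then $M_\alpha^\Omega f$ is weakly differentiable in $\Omega$, and*

$$\|\delta^{1-\alpha}\,\nabla M_\alpha^\Omega f\|_{L^p(\Omega)}\le C_n\,\alpha\,p'\,\|f\|_{L^p(\Omega)}. \tag{1}$$

Theorem A follows at once. In case 1 we have $\delta\le\operatorname{diam}\Omega$, and in cases 2–4 the weight equals $1$. In case 4, moreover, $p'<n+1$. The growth of the constant as $p\to1$ cannot be improved (Section 4).

The proof in [RSW] reduces the problem to a weighted spherical average, called $T$ below, and decomposes it dyadically in both angle and scale. The pieces are bounded on $L^1$ through Minkowski content and perimeter estimates for convex bodies. They are then interpolated and summed, with the sum over scales treated differently according to the case.

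Here $T$ is not decomposed, there is no interpolation or perimeter estimate, and there are no cases. Instead we choose $n$ points on the sphere $\partial B(x,\delta(x))$ and observe that they determine $x$ up to two choices. The proof uses no result from [KS], [HKKT] or [RSW].

### Credit for ideas

The reduction to $T$ comes from [HKKT] and [RSW, Proposition 5.1]. We shorten it by differentiating at an optimal radius, a device familiar from [L] and [HM]. The affine function in the proof of Lemma 2 defines the bisecting hyperplane of [RSW, Proposition 6.1].

Lemma 2 is an inequality of Blaschke–Petkantschin type. For $\Omega=\mathbb R^n\setminus\{0\}$ its change of variables is known; see [N, Theorem 3]. The use of multilinear determinant formulas to bound averaging operators goes back to Drury [D]; see also [O] and [G].

## 2. Notation and standard tools

We use three textbook results.

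* **Rademacher's theorem.** A locally Lipschitz function is differentiable almost everywhere, and its pointwise gradient is its weak gradient.

* **The Hardy–Littlewood theorem** [S, Chapter I, §1]. The centred maximal operator $M$ on $\mathbb R^n$ satisfies $\int(Mh)^q\le C_n2^qq'\int|h|^q$ for $1<q<\infty$. In particular $\|Mh\|_q\le C_nq'\|h\|_q$ for $1<q\le\infty$.

* **The area formula** ([EG, §3.3], applied in charts). Let $\Phi$ be a locally Lipschitz map from an $N$-dimensional Riemannian manifold to $\mathbb R^N$, with Jacobian $J\Phi$. For every Borel set $E$ and Borel function $G\ge0$,
$$\int_E(G\circ\Phi)\,J\Phi=\int_{\mathbb R^N}G(y)\,\#\big(E\cap\Phi^{-1}(y)\big)\,dy.$$

Let $S$ be the unit sphere in $\mathbb R^n$, and let $\sigma$ be its surface measure, normalised so that $\sigma(S)=1$. Write $f_B$ for the average of $f$ over a ball $B$.

Let $\Omega'\subset\Omega$ be the Borel set of full measure on which the $1$-Lipschitz function $\delta$ is differentiable. For $x\in\Omega'$, let $b_x$ be a point of $\Omega^c$ nearest to $x$. The function $z\mapsto|z-b_x|-\delta(z)$ is nonnegative and vanishes at $x$, so

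$$\nabla\delta(x)=\frac{x-b_x}{\delta(x)}\in S. \tag{2}$$

For $x\in\Omega'$ and Borel $f\ge0$, define

$$Tf(x)=\int_S|\theta+\nabla\delta(x)|\;f(x+\delta(x)\theta)\,d\sigma(\theta).$$

## 3. The proof

### Step 1. Differentiating the maximal function

**Lemma 1.** *Let $0\le f\in C_c^\infty(\mathbb R^n)$. Then $u=M_\alpha^\Omega f$ is locally Lipschitz in $\Omega$, and almost everywhere*

$$|\nabla u|\le\delta^{\alpha-1}\big(n\,Tf+|n-\alpha|\,Mf\big).$$

*Proof.* Put $a(x,r)=r^\alpha|B(0,1)|^{-1}\int_{B(0,1)}f(x+ry)\,dy$. Since $\alpha\ge1$, this function is $C^1$ on $\mathbb R^n\times[0,\infty)$. Hence $u(x)=\max_{0\le t\le1}a(x,t\delta(x))$ is locally Lipschitz. For $r>0$, the divergence theorem and polar coordinates give

$$\nabla_xa=nr^{\alpha-1}\int_S\theta f(x+r\theta)\,d\sigma,\qquad 
\partial_ra=nr^{\alpha-1}\int_Sf(x+r\theta)\,d\sigma-(n-\alpha)r^{\alpha-1}f_{B(x,r)}.$$

Let $u$ be differentiable at $x\in\Omega'$. Choose a maximising $t$, which we may take positive because $a(x,0)=0$, and put $r=t\delta(x)$. The function $z\mapsto u(z)-a(z,t\delta(z))$ is nonnegative and vanishes at $x$. Therefore

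$$\nabla u(x)=\nabla_xa(x,r)+t\,\partial_ra(x,r)\,\nabla\delta(x).$$

If $t=1$, the right side equals

$$nr^{\alpha-1}\int_S(\theta+\nabla\delta(x))f(x+r\theta)\,d\sigma-(n-\alpha)r^{\alpha-1}f_{B(x,r)}\nabla\delta(x),$$

and the claim follows. If $t<1$, then $\partial_ra(x,r)=0$, so

$$|\nabla u(x)|\le nr^{\alpha-1}\int_Sf(x+r\theta)\,d\sigma=(n-\alpha)r^{\alpha-1}f_{B(x,r)},$$

and the claim follows again. ∎

### Step 2. At most two spheres through $n$ points

For $x\in\Omega'$ and $\theta_1,\dots,\theta_n\in S$, write

$$y_i=x+\delta(x)\theta_i,\qquad v_i=\theta_i+\nabla\delta(x).$$

By (2), $\delta(x)v_i=y_i-b_x$. For Borel $g\ge0$ on $\mathbb R^n$, define

$$Dg(x)=\int_S\!\cdots\!\int_S|\det(v_1,\dots,v_n)|\;g(y_1)\cdots g(y_n)\,d\sigma(\theta_1)\cdots d\sigma(\theta_n).$$

**Lemma 2.** $\displaystyle\int_\Omega\delta^{n(n-1)}\,Dg\,dx\le C_n\|g\|_{L^1(\mathbb R^n)}^n.$

*Proof.* Consider the locally Lipschitz map

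$$\Phi:\Omega\times S\times\dots\times S\to(\mathbb R^n)^n,\qquad\Phi(x,\theta_1,\dots,\theta_n)=(y_1,\dots,y_n).$$

Its domain and target both have dimension $n^2$.

*The Jacobian.* For $x\in\Omega'$, the differential of $\Phi$ sends a tangent vector $(h,\tau_1,\dots,\tau_n)$, where $\tau_i\perp\theta_i$, to

$$\big(h+(\nabla\delta(x)\cdot h)\,\theta_i+\delta(x)\tau_i\big)_{i=1}^n.$$

The component of the $i$th entry along $\theta_i$ is $v_i\cdot h$. Split the $i$th copy of $\mathbb R^n$ as $\mathbb R\theta_i\oplus\theta_i^\perp$. The differential is then block triangular, with diagonal blocks $h\mapsto(v_i\cdot h)_{i=1}^n$ and $\tau_i\mapsto\delta(x)\tau_i$. Thus

$$J\Phi=\delta(x)^{n(n-1)}|\det(v_1,\dots,v_n)|.$$

*The multiplicity.* Let $E$ be the set where $x\in\Omega'$ and $J\Phi\ne0$. We claim that $\Phi$ is at most two-to-one on $E$. Fix $(y_1,\dots,y_n)\in\Phi(E)$, and let $Z$ be the set of $x$-coordinates of its preimages in $E$. Since $x$ determines the $\theta_i$, it suffices to show that $\#Z\le2$.

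Let $x\in Z$. The vectors $y_i-b_x=\delta(x)v_i$ are linearly independent. Hence the affine span of $y_1,\dots,y_n$ is a hyperplane $P$, and $b_x\notin P$. The points equidistant from $y_1,\dots,y_n$ form a line $L$ perpendicular to $P$, and $Z\subset L$. The affine function

$$\ell(z)=|z-b_x|^2-|z-y_1|^2$$

is strictly monotone along $L$, because its gradient $2(y_1-b_x)$ is not parallel to $P$. It vanishes at $x$. It is nonnegative at every $z\in Z$, because $|z-y_1|=\delta(z)\le|z-b_x|$. So $x$ is the first or the last point of $Z$ along $L$. As $x\in Z$ was arbitrary, $\#Z\le2$.

The lemma now follows from the area formula with $G(y_1,\dots,y_n)=g(y_1)\cdots g(y_n)$. ∎

### Step 3. Hölder's inequality on one sphere

For $1<p<\infty$, set

$$\varepsilon=\frac1{4p'},\qquad s=\frac p{1+\varepsilon}<p.$$

**Lemma 3.** *Let $x\in\Omega'$, and let $g\ge0$ be a bounded Borel function with $g\ge1$ on $\partial B(x,\delta(x))$. Then*

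$$\big(T(g^{1/s})(x)\big)^p\le C_n2^p\,Dg(x).$$

*Proof.* Write $v=\theta+\nabla\delta(x)$ and $H(\theta)=g(x+\delta(x)\theta)\ge1$. Put

$$X=\int_S|v|\,H\,d\sigma,\qquad m=\min_{\xi\in S}\int_S|v\cdot\xi|\,H\,d\sigma .$$

For every $\xi\in S$ we have $\int_S|v\cdot\xi|\,d\sigma\ge\int_S(v\cdot\xi)(\theta\cdot\xi)\,d\sigma=1/n$. Hence $nm\ge1$.

*A lower bound for $D$.* The volume of a parallelepiped is the product of its successive heights:

$$|\det(v_1,\dots,v_n)|=|v_1|\prod_{k=2}^n\operatorname{dist}\big(v_k,\operatorname{span}(v_1,\dots,v_{k-1})\big).$$

The $k$th factor is at least $|v_k\cdot\xi|$ for any unit vector $\xi$ orthogonal to $v_1,\dots,v_{k-1}$. Integrating in the order $\theta_n,\theta_{n-1},\dots,\theta_1$ gives

$$Dg(x)\ge Xm^{n-1}. \tag{3}$$

*An upper bound for $T$.* Now let $\xi$ attain the minimum $m$, and put $c=\nabla\delta(x)\cdot\xi\in[-1,1]$. Under $\sigma$, the variable $t=\theta\cdot\xi$ has density $c_n(1-t^2)^{(n-3)/2}\le c_n(1-t^2)^{-1/2}$. Therefore

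$$\int_S|v\cdot\xi|^{-1/3}d\sigma\le c_n\int_{-1}^1\frac{dt}{|t+c|^{1/3}(1-t^2)^{1/2}}
\le c_n\int_{-1}^1\Big(|t+c|^{-5/6}+(1-t^2)^{-5/6}\Big)dt\le C_n .$$

Since $|v|\le2$, for almost every $\theta$ we have

$$|v|\,H^{1/s}\le2\,\big(|v|H\big)^{1/p}\,\big(|v\cdot\xi|H\big)^{\varepsilon/p}\,\big(|v\cdot\xi|^{-1/3}\big)^{3\varepsilon/p}.$$

The three outer exponents add up to $\frac1p+\frac1{pp'}\le1$, and $\sigma$ is a probability measure. Hölder's inequality therefore gives

$$\big(T(g^{1/s})(x)\big)^p\le C_n2^p\,Xm^\varepsilon .$$

Finally, $m^\varepsilon\le(nm)^\varepsilon\le(nm)^{n-1}$, so (3) completes the proof. ∎

### Step 4. Conclusion

*Smooth functions.* Let $0\le f\in C_c^\infty(\mathbb R^n)$, $f\not\equiv0$, and let $1<p<\infty$. We claim that for every $z\in\Omega$,

$$\delta(z)^{-n}\int_{B(z,\delta(z)/2)}(Tf)^p\,dx\le C_n2^p\,\big(M(f^s)(z)\big)^{1+\varepsilon}. \tag{4}$$

Both sides are homogeneous of degree $p$ in $f$, so we may assume $M(f^s)(z)=1$. Put $r=\delta(z)$ and

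$$g=(1+f^s)\,\mathbf 1_{B(z,2r)},\qquad\text{so that}\quad\|g\|_1\le C_nr^n.$$

If $x\in B(z,r/2)$, then $r/2<\delta(x)<3r/2$. The sphere $\partial B(x,\delta(x))$ therefore lies in $B(z,2r)$, where $g\ge1$ and $f\le g^{1/s}$. By Lemma 3 and then Lemma 2,

$$\int_{B(z,r/2)}(Tf)^p\le C_n2^p\int_{B(z,r/2)}Dg\le C_n2^p\,r^{-n(n-1)}\,r^{n^2}=C_n2^p\,r^n .$$

This proves (4).

Now integrate (4) over $z\in\Omega$. If $x\in\Omega$ and $|z-x|<\delta(x)/3$, then $\frac23\delta(x)<\delta(z)<\frac43\delta(x)$, and so $x\in B(z,\delta(z)/2)$. By Tonelli's theorem, the integral of the left side is thus at least $c_n\int_\Omega(Tf)^p$. On the right side we apply the Hardy–Littlewood theorem with $q=1+\varepsilon$, for which $q'=1+4p'$. We obtain

$$\int_\Omega(Tf)^p\le C_n2^p\int_{\mathbb R^n}\big(M(f^s)\big)^{1+\varepsilon}\le C_n2^p\,p'\int_{\mathbb R^n}f^p .$$

Hence $\|Tf\|_{L^p(\Omega)}\le C_np'\|f\|_{L^p(\mathbb R^n)}$. This also holds for $p=\infty$, since $Tf\le2\|f\|_\infty$. Lemma 1 now gives

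$$\|\delta^{1-\alpha}\nabla M^\Omega_\alpha f\|_{L^p(\Omega)}\le C_n\alpha p'\|f\|_{L^p(\mathbb R^n)},\qquad1<p\le\infty. \tag{5}$$

*General functions.* Let $f\in L^p(\Omega)$. Replace $f$ by $|f|$ and extend it by zero. Cutting off and mollifying gives functions $0\le f_j\in C_c^\infty(\mathbb R^n)$ with $\|f_j\|_p\le\|f\|_p$ and $f_j\to f$ in $L^q_{\rm loc}(\mathbb R^n)$, where $q=\min(p,2)$.

Let $K\subset\Omega$ be compact. The set $U=\bigcup_{x\in K}B(x,\delta(x))$ is bounded, and on $K$,

$$|M_\alpha^\Omega f_j-M_\alpha^\Omega f|\le\delta^\alpha M\big((f_j-f)\mathbf 1_U\big).$$

So $M^\Omega_\alpha f_j\to M^\Omega_\alpha f$ in $L^q_{\rm loc}(\Omega)$. By (5), a subsequence of $\delta^{1-\alpha}\nabla M^\Omega_\alpha f_j$ converges weakly in $L^p(\Omega)$ (weak-$*$ if $p=\infty$) to a vector field $w$ with $\|w\|_p\le C_n\alpha p'\|f\|_p$. Passing to the limit against test functions shows that $\delta^{\alpha-1}w$ is the weak gradient of $M_\alpha^\Omega f$. This proves the Theorem. ∎

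## 4. The dependence on $p$

The factor $p'$ in (1) is necessary, even in case 2 of Theorem A. Take $\Omega=\mathbb R^n\setminus\{0\}$, $f=\mathbf 1_{B(2e_1,1)}$, $u=M_1^\Omega f$ and $1<p\le2$.

If $|x|\ge10$ and $x_1\ge\frac34|x|$, then $B(2e_1,1)$ is contained in $B(x,|x|)$ and is disjoint from $B(x,|x|-3)$. Thus $|x|^{1-n}\le u(x)\le(|x|-3)^{1-n}$, and so $u(x)-u(2x)\ge\frac13|x|^{1-n}$.

Integrating along rays gives $\int_{R<|x|<4R}|\nabla u|\ge c_n$ for $R\ge10$. By Hölder's inequality, the integral of $|\nabla u|^p$ over the same annulus is at least $c_nR^{-n(p-1)}$. Summing over $R=10\cdot4^k$, $k\ge0$, gives $\|\nabla u\|_p^p\ge c_n/(p-1)$. Since $(p-1)^{(p-1)/p}$ is bounded below on $(1,2]$, we conclude that $\|\nabla u\|_p\ge c_n\,p'\,\|f\|_p$.
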